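\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title[Weighted $p$-capacitary potentials in convex rings]{Quasiconcavity of weighted $p$-capacitary potentials:\\ classification of the weights and Gaussian counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$ and $1<p<\infty$. The positive locally Lipschitz weights on $\R^n$ whose $p$-capacitary potentials are quasiconcave in every origin-symmetric convex ring are exactly $Ce^{a|x|^2}$ with $a\ge0$. For any other weight, the Gaussian included, some smooth symmetric ring has no convex intermediate superlevel set. Without symmetry only the constant weights remain. In Gaussian space, every bounded convex domain is the hole of a counterexample whose outer domain is a ball. Every bounded convex domain is the outer domain of a counterexample when $n>2p$, but not when $n=p=2$.
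\end{abstract}

\maketitle

\section{Introduction}

When does the solution of an elliptic equation in a convex ring have convex level sets? Most affirmative answers come from one of two methods: constant rank theorems combined with a deformation \cite{BGMX,Kor}, or comparison of the solution with its quasiconcave envelope \cite{BLS,CS}. Both give sufficient conditions on the equation. Counterexamples for semilinear equations were found in \cite{HNS,MS}.

The model result is the theorem of Lewis \cite{Lewis} that the $p$-capacitary potential of a convex ring has convex level sets. In this paper we determine the densities for which this remains true, both in arbitrary rings and in rings symmetric about the origin.

The motivating density is the Gaussian one, which leads to the Ornstein--Uhlenbeck operator when $p=2$. Log-concavity results for this operator can be found in \cite{CQS}, and symmetric convex domains with a nonconcave torsion function in \cite{NS}. The closest work to ours is that of Qin \cite{Qin}. For each $n\ge2$ and $1<p<\infty$, it uses the Cauchy--Kowalevski theorem to produce a smooth strictly convex ring whose Gaussian potential has a nonconvex superlevel set at height $1/2$. That ring is not symmetric, and neither of its boundaries is prescribed.

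Throughout, $n\ge 2$ and $1<p<\infty$. A \emph{weight} on an open set $D\subset\R^n$ is a positive locally Lipschitz function $w$. A \emph{convex ring in $D$} is given by bounded convex domains $\Om_1\Subset\Om_0\Subset D$. It is \emph{symmetric} if $\Om_i=-\Om_i$ for $i=0,1$, and \emph{smooth} if both boundaries are $C^\infty$. Its \emph{potential} is the weak solution of
\begin{equation}\label{eq:main}
\begin{cases}
\diver(w|\nabla u|^{p-2}\nabla u)=0&\text{in }\Om:=\Om_0\setminus\overline\Om_1,\\
u=0&\text{on }\partial\Om_0,\\
u=1&\text{on }\partial\Om_1,
\end{cases}
\end{equation}
extended by $1$ in $\Om_1$ and by $0$ outside $\Om_0$. It is \emph{quasiconcave} if all the sets $\{u\ge t\}$ are convex. The \emph{Gaussian potential} corresponds to $w=e^{-|x|^2/2}$. The main theorem is the following classification.

\begin{theorem}\label{T1}
Let $w$ be a weight on a convex domain $D=-D$. The following are equivalent.
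\begin{enumerate}[label=\rm(\alph*)]
\item Every convex ring in $D$ with $0\in\Om_1$ has a quasiconcave potential.
\item For every smooth symmetric convex ring in $D$, at least one of the sets $\{u\ge t\}$, $0<t<1$, is convex.
\item Either $w$ is constant, or $\nabla\log w(x)=x/c(x)$ for a positive concave function $c$ on $D$.
\end{enumerate}
For $D=\R^n$, condition {\rm(c)} says that $w=Ce^{a|x|^2}$ with $C>0$ and $a\ge0$. If $w$ is smooth and {\rm(c)} fails, then {\rm(b)} fails for a ring with strictly convex boundaries.
\end{theorem}

Here strictly convex means containing no segment.

\begin{corollary}\label{C1}
\begin{enumerate}[label=\rm(\roman*)]
\item Every neighborhood of the origin contains a smooth, symmetric, strictly convex ring for whose Gaussian potential $\{u\ge t\}$ is nonconvex for every $t\in(0,1)$. Given $\eta\in(0,\frac12)$, the boundaries may be taken positively curved if $t$ is restricted to $[\eta,1-\eta]$.
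\item Let $w$ be a weight on a connected open set $D$. All convex rings in $D$ have quasiconcave potentials if and only if $w$ is constant.
\end{enumerate}
\end{corollary}

The restriction on $t$ in (i) is necessary, since level sets close to a smooth positively curved boundary are convex. In Gaussian space one can also prescribe the hole.

\begin{theorem}\label{T2}
Let $\Om_1\subset\R^n$ be any bounded convex domain and let $\eta\in(0,\frac12)$. There is a ball $\Om_0\Supset\Om_1$ such that, for the Gaussian potential, $\{u\ge t\}$ is nonconvex for all $t\in[\eta,1-\eta]$. One may instead take $\Om_0$ to be an ellipsoid centered at the origin.
\end{theorem}

In particular, quasiconcavity fails between two balls. For the outer domain, the answer depends on $n$ and $p$.

\begin{theorem}\label{T3}
Let $u$ denote the Gaussian potential.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $n>2p$. For every bounded convex domain $\Om_0$ and every $\eta\in(0,\frac12)$, there is a smooth, positively curved convex domain $\Om_1\Subset\Om_0$ such that $\{u\ge t\}$ is nonconvex for all $t\in[\eta,1-\eta]$.
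\item Let $n=p=2$. There is an absolute constant $C_0$ such that, if $\partial\Om_0$ is smooth with curvature at least $C_0(1+\sup_{\Om_0}|x|)$, then $u$ is quasiconcave for every convex $\Om_1\Subset\Om_0$.
\end{enumerate}
\end{theorem}

Part (ii) applies to small discs. We do not know whether the conclusion of (i) holds for any of the remaining pairs with $n\le 2p$.

The key step for Theorem \ref{T1} is an expansion of the potential between two nearly parallel faces. If the gap is $\eps d$, with $d$ affine, the weight moves each level set by a multiple of $\eps^2d^2\,\partial_\nu\log w$. Quasiconcavity therefore forces $d^2\,\partial_\nu\log w$ to be convex along the face, for every positive affine $d$. This necessary condition is exactly what the envelope argument of Colesanti and Salani \cite{CS} requires, and our proof of sufficiency is an adaptation of theirs (see also \cite{BLS}). The use of barriers around a slowly varying profile to disprove convexity appears in Wang's example \cite{Wang}; see the survey \cite{Zhang}. The proof of Theorem \ref{T3}(ii) follows the deformation scheme of \cite{Kor} and the tradition of planar curvature estimates \cite{Lon}, with a new auxiliary function.

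Section 2 collects standard facts. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 3. Section 4 contains the counterexamples with a prescribed boundary, and Section 5 the positive result in the plane.

\section{Preliminaries}

\subsection{Basic notation}
We write $B_r$ for the open ball of radius $r$ about the origin. Let $E\subset D$ be the set where $w$ is differentiable. It has full measure, and $b:=\nabla\log w$ is bounded on $E\cap K$ for each compact $K\subset D$. In the Gaussian case $b=-x$. For $v\in C^2$ with $\nabla v\neq0$ put
\[
\cN v=\Delta v+(p-2)\nabla^2v(\xi,\xi)+b\cdot\nabla v,\qquad \xi=\frac{\nabla v}{|\nabla v|}.
\]
The second-order coefficients have eigenvalues $1$ and $p-1$. Since $\diver(w|\nabla v|^{p-2}\nabla v)=w|\nabla v|^{p-2}\cN v$ a.e., $v$ is a weak supersolution if $\cN v\le0$ a.e., and a weak subsolution if $\cN v\ge0$ a.e. If $\phi'\ne0$, then
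\begin{equation}\label{eq:chain}
\cN\phi(v)=\phi'(v)\,\cN v+(p-1)\phi''(v)|\nabla v|^2 .
\end{equation}

\subsection{Comparison and regularity}
We use the following facts.
\begin{enumerate}[label=\rm(P\arabic*)]
\item Continuous weak sub- and supersolutions obey the comparison principle on open sets compactly contained in $D$. Solutions obey the strong maximum principle. Potentials of convex rings are continuous, and $0<u<1$ in $\Om$ \cite[Chapters 3 and 6]{HKM}.
\item A bounded solution is locally $C^{1,\alpha}$, up to any smooth boundary portion on which it is constant. The bounds depend only on $n$, $p$, $\sup|u|$, the Lipschitz constant of $\log w$ and the local $C^2$ geometry of the domain \cite{Lie,Tol}. Where $\nabla u\ne0$, Schauder theory \cite{GT} applies. There $u$ is $C^2$ in the interior if $b$ is locally Lipschitz, and $u$ is smooth up to such boundary portions, with estimates, if $w$ is smooth.
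\item (Hopf's lemma.) If $u$ is a solution in a ball, is $C^1$ up to a boundary point $x$, and $u<u(x)$ in the ball, then $\nabla u(x)\ne0$. This follows from (P1) with the usual exponential barrier.
\end{enumerate}

\subsection{Stability of nonconvex levels}
Call $t\in(0,1)$ a \emph{bad level} if there are points $x,y$ and $z\in[x,y]$ with
\[
u(z)<t<\min\{u(x),u(y)\}.
\]
In that case $\{u\ge t\}$ is not convex.

\begin{lemma}\label{L:stab}
If convex rings converge in the Hausdorff sense to a convex ring in $D$, their potentials converge uniformly. Consequently, if all levels in a compact interval are bad for one ring, they are bad for all nearby rings.
\end{lemma}

\begin{proof}[\bf Proof]
The complements of the rings satisfy a uniform cone condition, so the potentials are equicontinuous \cite[Chapter 6]{HKM}. By (P2) each subsequential limit solves the limiting problem, and by (P1) it is the potential. The last assertion holds because finitely many triples $x,y,z$ serve for all levels in the interval.
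\end{proof}

Every convex body is a Hausdorff limit of smooth positively curved ones, which may be chosen symmetric if the body is \cite[Section 3.4]{Sch}.

\section{The classification of weights}

In this section $D=-D$ is a convex domain.

\subsection{The potential in a thin wedge}
Fix $x_*\in E$ and a unit vector $\nu$, and write $x=x_*+y+z\nu$ with $y\perp\nu$. Let $d$ be an affine function of $y$, positive on a closed disc $\{|y|\le\rho,\ z=0\}\subset D$. Put $d_*=d(0)$ and
\[
W_\eps=\{|y|<\rho,\ 0<z<\eps d(y)\}.
\]

\begin{lemma}\label{L:wedge}
Let $u_\eps\in C(\overline W_\eps)$ be solutions in $W_\eps$ with $0\le u_\eps\le1$, $u_\eps=1$ on $\{z=0\}$ and $u_\eps=0$ on $\{z=\eps d\}$. Then, as $\eps\to0$, uniformly for $s\in[0,1]$,
\[
u_\eps(x_*+\eps d_*s\,\nu)=1-s-\eps s(1-s)\Big(\frac{d_*\,b(x_*)\cdot\nu}{2(p-1)}+o(1)\Big).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $\tau=z/(\eps d(y))$. In $W_\eps$ we have $\tau_z\ge c/\eps$ and $|\nabla\tau|+|\nabla^2\tau|\le C/\eps$. Consider
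\[
v_\pm=1-\tau\pm\big(M\eps\,\tau(1-\tau)+|y|^2/\rho^2\big).
\]
If $M\eps\le\frac12$, then $\partial_zv_\pm\ne0$, $\nabla v_\pm=O(1/\eps)$ and $\nabla^2v_\pm=\mp2M\eps\,\nabla\tau\otimes\nabla\tau+O(1/\eps)$, with constants independent of $M$. So $\pm\cN v_\pm\le(C-cM)/\eps<0$ for a large fixed $M$ and all small $\eps$. We have $v_-\le u_\eps\le v_+$ on $\partial W_\eps$, and hence in $W_\eps$.

Now write $x=x_*+\eps X$ with $X=Y+Z\nu$, and set
\[
U_\eps(X)=u_\eps(x),\quad w_\eps(X)=\frac{w(x)}{w(x_*)},\quad T_\eps=1-\frac{Z}{d_*+\eps\nabla d\cdot Y},\quad V_\eps=\frac{U_\eps-T_\eps}{\eps}.
\]
The rescaled wedges converge to the slab $\{0<Z<d_*\}$. The function $V_\eps$ vanishes on both faces, and
\begin{equation}\label{eq:Vbound}
|V_\eps|\le M+\eps|Y|^2/\rho^2 .
\end{equation}
The estimates that follow hold on bounded sets, up to the faces. By (P2), $U_\eps$ is bounded in $C^{1,\alpha}$. With \eqref{eq:Vbound}, this gives $\nabla U_\eps\to\xi_0:=-\nu/d_*$ uniformly. Let $A(\xi)=|\xi|^{p-2}\xi$. The equation reads $\diver(w_\eps A_\eps\nabla V_\eps)=-\diver F_\eps$, where
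\[
A_\eps=\int_0^1DA\big((1-\theta)\nabla T_\eps+\theta\nabla U_\eps\big)\,d\theta,\qquad
F_\eps=\frac{w_\eps A(\nabla T_\eps)-A(\xi_0)}{\eps}.
\]
The matrices $A_\eps$ are bounded in $C^\alpha$ and tend to $A_0=d_*^{2-p}(I+(p-2)\nu\otimes\nu)$. The fields $F_\eps$ are bounded in the Lipschitz norm. Since $w$ is differentiable at $x_*$,
\[
F_\eps\to(b(x_*)\cdot X)A(\xi_0)+d_*^{-2}A_0\nabla(Z\,\nabla d\cdot Y).
\]
The last term is divergence free. By \cite[Theorem 8.32 and Corollary 8.36]{GT}, $V_\eps$ is bounded in $C^{1,\alpha}$. Every subsequential limit $V$ satisfies $|V|\le M$, vanishes on the boundary of the slab, and solves
\[
\Delta_YV+(p-1)V_{ZZ}=\frac{b(x_*)\cdot\nu}{d_*}.
\]
Such a solution is unique, by odd reflection and Liouville's theorem. Thus
\[
V=-\frac{b(x_*)\cdot\nu}{2(p-1)d_*}\,Z(d_*-Z).
\]
On the segment $Y=0$, the function $V_\eps-V$ tends to zero in $C^1$ and vanishes at both ends. It is therefore $o(1)Z(d_*-Z)$.
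\end{proof}

\subsection{Construction of a ring with no convex level}
Write $x_\lambda=(1-\lambda)x_0+\lambda x_1$ and $q_\lambda=(1-\lambda)q_0+\lambda q_1$. We say that $w$ satisfies the \emph{three-point inequality} if
\begin{equation}\label{eq:three}
q_\lambda^2\,b(x_\lambda)\cdot\nu\le(1-\lambda)q_0^2\,b(x_0)\cdot\nu+\lambda q_1^2\,b(x_1)\cdot\nu
\end{equation}
whenever $q_0,q_1>0$, $0<\lambda<1$, the points $x_0,x_\lambda,x_1\in E$ are distinct, and $\nu$ is a unit vector with $x_0\cdot\nu=x_1\cdot\nu>0$.

\begin{proposition}\label{P:ring}
If the three-point inequality fails, there is a smooth symmetric convex ring in $D$ for which every $t\in(0,1)$ is bad. If $w$ is smooth, the ring can be taken strictly convex.
\end{proposition}

\begin{proof}[\bf Proof]
\emph{Step 1: the ring.} Take data violating \eqref{eq:three} and let $h=x_0\cdot\nu$. Let $d$ be an affine function, constant in the direction $\nu$, with $d(x_0)=q_0$ and $d(x_1)=q_1$. Let $S_r$ be the closed $r$-neighborhood of $[x_0,x_1]$ in the hyperplane $\{x\cdot\nu=h\}$. Choose $\rho$ so that $S_{2\rho}\subset D\cap\{d>0\}$. Define
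\[
K_1=\conv(S_{2\rho}\cup-S_{2\rho}),\qquad K_0=\theta K_1\cap H\cap(-H),\qquad H=\{x\cdot\nu\le h+\eps d(x)\},
\]
where $\theta>1$ is fixed with $\theta K_1\subset D$. For small $\eps$, $K_1$ lies in the interior of $K_0$. Moreover $S_\rho$ and $\{x+\eps d(x)\nu:x\in S_\rho\}$ lie in the relative interiors of facets of $K_1$ and $K_0$, respectively.

Let $g_i$ be the convolution of the gauge function of $K_i$ with an even nonnegative mollifier. Then $g_i$ is smooth, even and convex. If the support of the mollifier is small enough, depending on $\eps$, then $g_i$ agrees with the gauge near the flat piece just described, since the gauge is linear there. The sets $\Om_i=\{g_i<1\}$ then form a smooth symmetric convex ring in $D$, and Lemma \ref{L:wedge} applies at $x_0$, $x_\lambda$ and $x_1$.

\emph{Step 2: all levels are bad.} For $j\in\{0,\lambda,1\}$ let $k_j=q_j\,b(x_j)\cdot\nu/(2(p-1))$. By assumption $q_\lambda k_\lambda>(1-\lambda)q_0k_0+\lambda q_1k_1$. Choose $l_0>k_0$, $l_1>k_1$ and $l_\lambda<k_\lambda$ with $q_\lambda l_\lambda=(1-\lambda)q_0l_0+\lambda q_1l_1$. The points
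\[
P_j=x_j+\eps q_j\big(1-t-\eps l_jt(1-t)\big)\nu
\]
satisfy $P_\lambda=(1-\lambda)P_0+\lambda P_1$. Lemma \ref{L:wedge} gives, uniformly in $t\in(0,1)$,
\begin{equation}\label{eq:defect}
u(P_j)=t+\eps t(1-t)\big(l_j-k_j+o(1)\big).
\end{equation}
Hence every level is bad for a small $\eps$, which we now fix.

\emph{Step 3: strict convexity.} Let $w$ be smooth and $i\in\{0,1\}$. Consider the two-dimensional plane through $[x_0,x_1]$ parallel to $\nu$. By (P2) and (P3), for small $\tau=|t-i|$ the level $\{u=t\}$ meets this plane, near the flat piece of $\partial\Om_i$, in a graph
\[
\{x_s+f(s,\tau)\nu:\ 0\le s\le1\}.
\]
Here $f$ is smooth, $f(\cdot,0)$ is affine, and $u>t$ just below the graph. By \eqref{eq:defect},
\[
(1-\lambda)f(0,\tau)+\lambda f(1,\tau)-f(\lambda,\tau)\ge c\tau
\]
for some $c>0$. So $f_\tau(\cdot,0)$ is not concave, and $f_{ss\tau}(s_i,0)>0$ for some $s_i\in(0,1)$. Let $Q_i\in\partial\Om_i$ be the corresponding point and $\nu_i$ the outer unit normal there. Since $Q_i\cdot\nu_i>0$, the even polynomial
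\[
\psi_i(x)=\dist(x,\R Q_i)^4+(x\cdot\nu_i)^2-(Q_i\cdot\nu_i)^2
\]
is strictly convex. For small $\sigma>0$, the sets $\Om_i^\sigma=\{g_i+\sigma\psi_i<1\}$ form a smooth, symmetric, strictly convex ring in $D$.

Let $f^\sigma$ be the analogue of $f$ for this ring. As $\sigma\to0$ the boundaries converge smoothly. By Lemma \ref{L:stab} and (P2), the gradients of the potentials stay away from zero in a fixed neighborhood of $Q_i$, and $f^\sigma\to f$ in $C^3$ near $(s_i,0)$. On the old flat piece $g_i+\sigma\psi_i=1+O(|x-Q_i|^4)$, so $f^\sigma_{ss}(s_i,0)=0$. Hence there is $\tau_0>0$ such that $f^\sigma_{ss}(s_i,\tau)>0$ for $0<\tau\le\tau_0$ and all small $\sigma$. All levels within $\tau_0$ of $0$ or $1$ are therefore bad. The other levels remain bad for small $\sigma$ by Lemma \ref{L:stab}.
\end{proof}

\subsection{Solving the three-point inequality}

\begin{lemma}\label{L:solve}
The three-point inequality implies condition {\rm(c)} of Theorem \ref{T1}.
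\end{lemma}

\begin{proof}[\bf Proof]
Letting $q_1\to0$ in \eqref{eq:three} gives
\begin{equation}\label{eq:one}
(1-\lambda)\,b(x_\lambda)\cdot\nu\le b(x_0)\cdot\nu .
\end{equation}
Fix $x_0\in E\setminus\{0\}$. On almost every line through $x_0$, almost every point of $D$ belongs to $E$. Take such a line, a point $x_1\in E\setminus\{x_0\}$ on it, and a unit vector $\nu$ orthogonal to it with $x_0\cdot\nu>0$. Let $\lambda\to1$ with $x_\lambda\in E$. Since $b$ is locally bounded, \eqref{eq:one} gives $b(x_0)\cdot\nu\ge0$. These vectors $\nu$ are dense in the hemisphere $\{x_0\cdot\nu>0\}$. Therefore
\[
b(x)=m(x)x,\qquad m(x)\ge0,\qquad x\in E\setminus\{0\}.
\]

On a line that misses the origin an admissible $\nu$ exists, and $x\cdot\nu$ is a positive constant. So \eqref{eq:three} and \eqref{eq:one} hold there with $m$ in place of $b\cdot\nu$. If $m(x_0)=0$ for some $x_0$, then \eqref{eq:one} gives $m=0$ a.e.\ on almost every line through $x_0$. In this case $w$ is constant.

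Otherwise put $c=1/m$ and take $q_i=c(x_i)$ in \eqref{eq:three}. This yields
\[
2c\Big(\frac{x_0+x_1}2\Big)\ge c(x_0)+c(x_1)\qquad\text{for a.e. }(x_0,x_1)\in D\times D .
\]
In particular $c(x)\le2c(x')$ for almost all pairs $x,x'$ in any ball whose concentric triple lies in $D$. Thus $c\in L^\infty_{\rm loc}$. Its mollifications are midpoint concave and continuous, hence concave. So $c$ agrees a.e.\ with a concave function, which is positive a.e.\ and hence everywhere. Then $\nabla\log w=x/c(x)$ a.e. The right side is continuous, so the identity holds everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Clearly (a) implies (b). Proposition \ref{P:ring} and Lemma \ref{L:solve} show that (b) implies (c), and give the assertion on strict convexity. A positive concave function on $\R^n$ is constant, which gives the form of (c) for $D=\R^n$.

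It remains to prove that (c) implies (a). Write $b=m(x)x$, where $m=0$ or $m=1/c$. Then $b$ is locally Lipschitz. Suppose that $0\in\Om_1$ and $u$ is not quasiconcave. Let $K_t=\conv\{u\ge t\}$ and $\phi(s)=s+\sigma s(1-s)$. For small $\sigma\in(0,1)$,
\[
M:=\sup\{t-\phi(u(z)):\ 0<t\le1,\ z\in K_t\}>0 .
\]
By Carath\'eodory's theorem and compactness, the supremum is attained at some $(t,z)$. Since $K_1=\overline\Om_1$, we have $t<1$; also $u(z)<t$ and $z\in\Om$. The point $z$ minimizes $u$ over $K_t$, so by (P1) we may take $z\in\partial K_t$.

Let $\{x\cdot\nu=h\}$ support $K_t$ at $z$, with outer unit normal $\nu$. Then $h>0$, because $0\in\Om_1$. Write $z=\sum\lambda_ix_i$ as a convex combination of points of $\{u\ge t\}$ in this hyperplane. Since $u<t$ in $\{x\cdot\nu>h\}$, we have $u(x_i)=t$. By (P3), $\nabla u(x_i)=-\nu/q_i$ with $q_i>0$.

For $y\perp\nu$ and $(y,s)$ near $(0,t)$, define $C^2$ functions $f_i$ by $u(x_i+y+f_i(y,s)\nu)=s$. Put
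\[
q=\sum\lambda_iq_i,\qquad f(y,s)=\sum\lambda_if_i(q_iy/q,s).
\]
At $(0,t)$ we have $f=0$, $\nabla_yf=0$ and $f_s=-q$. So $v(z+y+f(y,s)\nu)=s$ defines a $C^2$ function $v$ near $z$. Implicit differentiation gives, at $(0,t)$,
\begin{align*}
q^3\cN v(z)&=q^2\Delta_yf+(p-1)f_{ss}-q^2\,b(z)\cdot\nu,\\
0=q_i^3\cN u(x_i)&=q_i^2\Delta_yf_i+(p-1)(f_i)_{ss}-q_i^2\,b(x_i)\cdot\nu .
\end{align*}
Consequently
\[
q^3\cN v(z)=h\Big(\sum\lambda_iq_i^2m(x_i)-q^2m(z)\Big)\ge0 .
\]
For $m=1/c$, the inequality follows from the Cauchy--Schwarz inequality and $\sum\lambda_ic(x_i)\le c(z)$.

By construction, each $x$ near $z$ is a convex combination of points where $u=v(x)$. Thus $x\in K_{v(x)}$, and $v-\phi(u)\le M$ near $z$, with equality at $z$. It follows that $\nabla u(z)\ne0$, so $u$ is $C^2$ near $z$. By \eqref{eq:chain},
\[
0\le\cN v(z)\le\cN\phi(u)(z)=-2\sigma(p-1)|\nabla u(z)|^2<0,
\]
a contradiction.
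\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
For the Gaussian weight, $b\cdot\nu$ is a negative constant along the segment in \eqref{eq:three}. So \eqref{eq:three} fails whenever $q_0\ne q_1$. Proposition \ref{P:ring} with $D=B_r$, followed by Lemma \ref{L:stab}, gives (i).

In (ii), sufficiency is Lewis's theorem. For necessity, apply Theorem \ref{T1}, after a translation, in a small ball centered at any $x_0\in D$. Condition (c) shows that $w$ is differentiable at $x_0$ with $\nabla w(x_0)=0$.
\end{proof}

\section{Gaussian counterexamples with a prescribed boundary}

In this section $b=-x$.

\subsection{Counterexample with a prescribed hole}
Write $x=(x_1,x')$. Define $k:\R\to\R$ by
\[
k(0)=0,\qquad k'(s)=\int_0^\infty e^{s\tau-(p-1)\tau^2/2}\,d\tau .
\]
Then $k',k''>0$, $k'(-s)\le1/s$ for $s>0$, and
\begin{equation}\label{eq:k}
(p-1)k''-sk'=1 .
\end{equation}
As $s\to-\infty$ we have $k'\sim|s|^{-1}$ and $k''\sim s^{-2}$, while $k'(s)/s\to\infty$ as $s\to+\infty$. With \eqref{eq:k}, this gives $k''\le C(k')^2$ on $\R$. The even convex function $J(s)=k(s)+k(-s)\ge0$ satisfies $(p-1)J''-sJ'=2$, and likewise $J''\le C(J')^2$ for $|s|\ge1$.

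For large $R$ put $\mu=1/k(R)$ and $\phi(s)=1-\mu k(s)$. By convexity $k(R)\ge k'(0)R$. Integrating \eqref{eq:k} gives $(p-1)(k'(R)-k'(0))\le R+Rk(R)$. Hence
\begin{equation}\label{eq:mu}
\mu=O(1/R),\qquad \mu k'(R)=O(R).
\end{equation}

\begin{lemma}\label{L:bounds}
Given $\Om_1$, there are constants $M,L,C$ and, for each large $R$, a compact set $K_R$ with $\overline\Om_1\subset K_R\subset\{|x_1|<R\}$, having the following property. If $\Om_0$ is a bounded convex domain with $K_R\subset\Om_0\subset\{x_1<R\}$, then
\begin{align}
u(x)&\ge\phi(x_1)-\mu(C+M\log|x|)&&\text{if }x_1\ge0,\ |x|\ge M,\label{eq:low}\\
u(x)&\le(1+C\mu)\,\phi(x_1)g(x')&&\text{if }x_1<R,\label{eq:up}
\end{align}
where $g(x')=\frac12+\frac12(1+|x'|^2/L^2)^{-\mu/8}$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\Psi=J(x_1)+M\log|x|$ on $\{|x|\ge M\}$, with $M\ge2$. Then $x\cdot\nabla\Psi>0$, $|\partial_1\Psi|\ge|J'|$ and $|\nabla_{x'}\Psi|\le1$. So the unit gradient $\xi=(\xi_1,\xi')$ satisfies $|\xi'|^2J''\le C$, with $C$ independent of $M$. It follows that
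\[
\cN\Psi=2-(p-2)|\xi'|^2J''-M+O(M/|x|^2)\le C-M .
\]
Fix $M$ so large that $\overline\Om_1\subset B_M$ and that $\cN\Psi<0$ and $\Psi>k(|x_1|)$ on $\{|x|\ge M\}$. The last condition can be met because $k(-|x_1|)\ge k(-1)-\log|x|$. For $R>2M$, the set
\[
K_R=\overline B_{2M}\cup\{|x|\ge M:\ \Psi\le k(R)\}
\]
is then a compact subset of $\{|x_1|<R\}$.

Let $a=\max_{\overline B_M}(1-u)$. Since $\mu\Psi>1$ outside $\Om_0$, comparison gives $1-u\le a+\mu\Psi$ on $\{|x|\ge M\}$. In particular $1-u\le a+C\mu$ on $\partial B_{2M}$. Let $u_*$ be the potential of $B_{2M}\setminus\overline\Om_1$. A second comparison gives $1-u\le(a+C\mu)(1-u_*)$ in $B_{2M}$. Since $\min_{\overline B_M}u_*$ is positive and independent of $R$, we obtain $a\le C\mu$. As $J\le k$ on $[0,\infty)$, this proves \eqref{eq:low}.

For $\mu\le1$ we have
\[
\tfrac12\le g\le1,\qquad 0\le-x'\cdot\nabla g\le\mu/8,\qquad|\nabla g|\le\mu/L,\qquad|\nabla^2g|\le C\mu/L^2 .
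\]
On $\{0<\phi<2\}$, the unit gradient $\xi$ of $\phi g$ is defined and satisfies $|\xi'|\le4/(Lk')$. By \eqref{eq:k},
\begin{align*}
\cN(\phi g)&=-\mu g-\phi\,x'\cdot\nabla g+O\big(\mu k''|\xi'|^2+\mu k'|\xi'||\nabla g|+|\nabla^2g|\big)\\
&\le-\mu/4+C\mu/L^2 .
\end{align*}
This is negative for a large $L$ independent of $R$. For a suitable $C$ and large $R$, the right side of \eqref{eq:up} is at least $1$ on $\overline\Om_1$ and on $\{\phi\ge2\}$. It is nonnegative on $\{x_1\le R\}$. Comparison in $\Om\cap\{\phi<2\}$ proves \eqref{eq:up}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $\Om_0$ be as in Lemma \ref{L:bounds}. Put $g_*=\frac12(1+e^{-\eta/(8M)})<1$, and fix $\theta>1$ with $\theta g_*<1$ and $\theta(1-\eta)<1$. For $t\in[\eta,1-\eta]$ define
\[
P=se_1,\quad\phi(s)=\theta t;\qquad Q=e^{\eta/(2M\mu)}e_2;\qquad Z=(1-R^{-3})P+R^{-3}Q .
\]
Let $R\to\infty$; the error terms below are uniform in $t$ and $\Om_0$. For large $R$ we have $M\le s<R$ and $|Q|\ge M$. By \eqref{eq:low} and \eqref{eq:mu},
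\[
u(P)\ge\theta t-o(1),\qquad u(Q)\ge1-\eta/2-o(1).
\]
Again by \eqref{eq:mu}, $\phi(Z_1)\le\theta t+\mu k'(R)R^{-2}=\theta t+o(1)$ and $\mu\log|Z'|\to\eta/(2M)$. So $g(Z')\to g_*$, and \eqref{eq:up} gives
\[
u(Z)\le\theta g_*t+o(1).
\]
For a large fixed $R$, every $t\in[\eta,1-\eta]$ is therefore bad. Finally, for large $r$, both the ball $\{|x-(R-r)e_1|<r\}$ and the ellipsoid $\{x_1^2/R^2+|x'|^2/r^2<1\}$ contain $K_R$ and lie in $\{x_1<R\}$.
\end{proof}

\subsection{Counterexample with a prescribed outer domain}
Let $n>2p$, so that
\[
m:=\frac{n-1-p}{p-1}>1 .
\]
Choose $x_0\in\Om_0\setminus\{0\}$ and a unit vector $e\perp x_0$. Write $x=x_0+se+y$ with $y\perp e$. Fix $l\in(0,\frac14)$ such that $x_0\pm2le\in\Om_0$. The hole is the thin truncated cone
\[
\Om_1=\{|s|<2l,\ |y|<\eps d(s)\},\qquad d(s)=1+s .
\]
Put $\zeta=x_0/(2(n-1-p))$ and $\omega_0=\zeta/|\zeta|$.

\begin{lemma}\label{L:needle}
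Let $|s_0|\le l$ and $d_0=d(s_0)$. As $\eps\to0$, locally uniformly for $\Lambda\in(1,\infty)$,
\[
u(x_0+s_0e+\eps d_0\Lambda\omega_0)^{-1/m}=\Lambda-\eps d_0|\zeta|(\Lambda^2-1)+o(\eps).
\]
\end{lemma}

\begin{proof}[\bf Proof]
\emph{Step 1: a rough bound.} Let $R$ be the diameter of $\Om_0$ and let $(p-1)A>\sup_{\Om_0}|x|$. The function $\varphi(|y|)=\int_{|y|}^R\tau^{-m-1}e^{A\tau}d\tau$ satisfies $\cN\varphi=((p-1)A-x\cdot y/|y|)\varphi'<0$ in $\Om_0\cap\{y\neq0\}$. Hence
\begin{equation}\label{eq:rough}
u\le\varphi(|y|)/\varphi(2\eps)\le C(\eps/|y|)^m\qquad\text{in }\Om_0\cap\{|y|\ge2\eps\}.
\end{equation}

\emph{Step 2: the barriers.} By \eqref{eq:chain}, for $v>0$,
\[
\cN(v^{-m})=-mv^{-m-1}\mathcal Mv,\qquad\mathcal Mv:=\cN v-(n-2)|\nabla v|^2/v .
\]
Use polar coordinates $y+\eps^2d_0^2\zeta=r\omega$ in $e^\perp$. For a fixed $\sigma\ne0$ put
\[
V=r+r^2f(\omega),\qquad f=\sigma-\zeta\cdot\omega .
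\]
For small $r$, with $\xi=\nabla V/|\nabla V|$,
\begin{gather*}
\Delta V=\frac{n-2}r+2(n-1)f+(n-2)\,\zeta\cdot\omega,\qquad\nabla^2V(\xi,\xi)=2f+O(r),\\
\frac{|\nabla V|^2}V=\frac1r+3f+O(r),\qquad x\cdot\nabla V=x_0\cdot\omega+O(r+\eps^2).
\end{gather*}
By the choice of $\zeta$, these add up to $\mathcal MV=(2p-n)\sigma+O(r+\eps^2)$.

If $\sigma<0$, let $a(s)=d(s)+(s-s_0)^2$, which is at least $\frac12$ on $\R$. If $\sigma>0$, let $a=d\chi^2$, where $\chi\in C_c^\infty(-2l,2l)$, $0\le\chi\le1$, and $\chi=1$ exactly at $s_0$. In both cases $a(s_0)=d_0$, and $(a')^2\le Ca$ and $|a''|\le C$ on bounded sets. Fix $\gamma>0$ with $m(1-\gamma)>1$ and define
\[
v=\frac V{\eps a(s)}\qquad\text{in }G=\Om\cap\{0<r<\eps^\gamma a(s)\}.
\]
In $G$, the terms of $\eps a\,\mathcal Mv$ that involve $s$-derivatives are bounded by
\[
Cr\Big(\frac{|a'|+|a''|}a+\frac{(a')^2}{a^2}\Big)\le C\eps^\gamma .
\]
Thus $\eps a\,\mathcal Mv=(2p-n)\sigma+O(\eps^\gamma)$. For small $\eps$, $v^{-m}$ is a subsolution in $G$ if $\sigma>0$ and a supersolution if $\sigma<0$.

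\emph{Step 3: comparison.} On the lateral boundary $\{|y|=\eps d(s)\}$ of $\Om_1$,
\[
V=\eps d+\eps^2\big[\sigma d^2-(d^2-d_0^2)\,\zeta\cdot\omega\big]+O(\eps^3).
\]
In a fixed neighborhood of $s_0$, the bracket has the sign of $\sigma$ and is bounded away from zero. For $s\ne s_0$, the difference $d-a$ has the sign of $\sigma$, and it is bounded away from zero outside that neighborhood. So for small $\eps$, $V-\eps a$ has the sign of $\sigma$ on the whole lateral boundary.

Let $\sigma>0$. Then $v^{-m}\le1$ on $\partial G\cap\partial\Om_1$. On the rest of $\partial G$ we have $r=\eps^\gamma a$, so $v^{-m}\le C\eps^{m(1-\gamma)}=o(\eps)$. Hence $u\ge v^{-m}-o(\eps)$ in $G$.

Let $\sigma<0$. Since $V$ increases in $r$, we have $V<\eps a$ on all of $\overline\Om_1$. At each boundary point of $G\cap\{v>1\}$, therefore, $v=1$, or $u=0$, or $r=\eps^\gamma a$. In the last case $u=o(\eps)$ by \eqref{eq:rough}. Hence $u\le v^{-m}+o(\eps)$ in $G$.

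At the point in the statement, $v=\Lambda-\eps d_0|\zeta|(\Lambda^2-1)+\eps\sigma d_0\Lambda^2+O(\eps^2)$. Since $|\sigma|$ is arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(i)]
For $t\in[\eta,1-\eta]$ let $\Lambda=t^{-1/m}$ and $\beta=|\zeta|(\Lambda^2-1)>0$. The point
\[
P(s)=x_0+se+\big(\eps\Lambda d(s)+\eps^2\beta(1+2s+l^2/2)\big)\omega_0
\]
is an affine function of $s$. For $s\in\{-l,0,l\}$, Lemma \ref{L:needle} gives, uniformly in $t$,
\[
u(P(s))^{-1/m}=\Lambda+\eps\beta\,\frac{l^2/2-s^2}{d(s)}+o(\eps).
\]
So $u(P(0))<t<u(P(\pm l))$ for small $\eps$. By Lemma \ref{L:stab}, we may replace $\Om_1$ by a nearby smooth positively curved domain.
\end{proof}

\section{Small outer domains in the plane}

Here $n=p=2$. After a dilation, $\tau=1-u$ satisfies $\Delta\tau=\delta\,x\cdot\nabla\tau$ for a constant $\delta$. We consider all $\delta\ge0$.

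\subsection{The curvature equation}
Where $\nabla\tau\ne0$, write locally $N=\nabla\tau/|\nabla\tau|=(\cos\theta,\sin\theta)$ and $T=(-\sin\theta,\cos\theta)$. We regard $N$ and $T$ as derivations. Put
\[
\kappa=T\theta,\quad\alpha=N\theta,\quad\beta=\delta\,x\cdot N,\quad\gamma=\delta\,x\cdot T,\quad\lambda=\frac{\tau}{|\nabla\tau|},\quad\sigma=\lambda\alpha .
\]
Thus $\kappa$ is the curvature of the level curves. We have $[T,N]=\kappa T+\alpha N$ and
\[
T\beta=\kappa\gamma,\qquad N\beta=\delta+\alpha\gamma,\qquad T\gamma=\delta-\kappa\beta,\qquad N\gamma=-\alpha\beta .
\]
The commutator applied to $\tau$ gives $T\log|\nabla\tau|=\alpha$. The equation gives $N\log|\nabla\tau|=\beta-\kappa$. Applying the commutator to $\theta$ and to $\log|\nabla\tau|$, we find
\begin{equation}\label{eq:CR}
T\alpha=N\kappa+\kappa^2+\alpha^2,\qquad N\alpha=-T\kappa+H,\qquad H:=\kappa\gamma-\alpha\beta .
\end{equation}
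Consequently
\begin{equation}\label{eq:first}
\begin{aligned}
T\lambda&=-\sigma,& N\lambda&=1+\lambda(\kappa-\beta),\\
T\sigma&=\lambda(N\kappa+\kappa^2),\qquad& N\sigma&=\alpha-\lambda T\kappa+\sigma(\kappa-2\beta)+\lambda\kappa\gamma .
\end{aligned}
\end{equation}
Let $\cD=TT+NN$. Differentiating \eqref{eq:CR} and \eqref{eq:first} once more gives
\begin{equation}\label{eq:second}
\begin{aligned}
\cD\kappa&=3\alpha T\kappa-3\kappa N\kappa-\kappa(\kappa^2+\alpha^2)+TH-3\alpha H,\\
\cD\lambda&=(\kappa-\beta)N\lambda-\lambda\kappa^2-\lambda N\beta,\\
\cD\sigma&=(\lambda\kappa-N\lambda)T\kappa+N\alpha+T(\lambda\kappa^2)+N\big(\sigma(\kappa-2\beta)+\lambda\kappa\gamma\big).
\end{aligned}
\end{equation}

\subsection{A lower barrier for the curvature}
Fix three smooth functions as follows.
\begin{itemize}
\item $F$ is nondecreasing on $[0,\infty)$, equals $\lambda^2$ on $[0,2]$, satisfies $(\lambda^2F')'\ge-1$, and is constant on some $[L,\infty)$.
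\item $G$ is even, nondecreasing on $[0,\infty)$, equals $\sigma^2$ on $[-2,2]$, satisfies $G''\ge-1$, and is constant for large $|\sigma|$.
\item $\chi$ takes values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$.
\end{itemize}
The first two are obtained by letting $\lambda^2F'$ and $G'$ decrease slowly to zero. Note that $G''+G\ge2$. Moreover, on $[0,L]$,
\begin{equation}\label{eq:AB}
\begin{aligned}
\mathcal A&:=(1+\lambda F)^2F''+(4F+3\lambda F^2)F'+F^3\ge1,\\
\mathcal B&:=\lambda^2F''+3\lambda F'+F\ge3\lambda^2/L^2 .
\end{aligned}
\end{equation}
This is clear on $[0,2]$. For $\lambda\ge2$ we have $F\ge4$ and $F''\ge-2F'/\lambda-\lambda^{-2}$, so
\[
\mathcal A\ge(\lambda^2F^2-2)F'/\lambda+F^3-(F+1/\lambda)^2\ge1,\qquad\mathcal B\ge F-1\ge3 .
\]

\begin{lemma}\label{L:touch}
There are absolute constants $\mu,\eps>0$ with the following property. Let $\Gamma=F(\lambda)+\mu\chi(\lambda)G(\sigma)$. In an open set where $\tau>0$, $\nabla\tau\ne0$ and $\delta(1+|x|)\le\eps$, the function $\kappa-\Gamma$ has no local minimum with value zero.
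\end{lemma}

\begin{proof}[\bf Proof]
Take $\mu,\eps\le1$. All constants below depend only on $F,G,\chi$. At such a minimum, $\kappa=\Gamma$ is bounded, $\nabla\kappa=\nabla\Gamma$ and $\cD\Gamma-\cD\kappa\le0$. By \eqref{eq:CR},
\[
|TH-3\alpha H|\le C\eps(1+\alpha^2+|\nabla\kappa|).
\]
If $\lambda>L$, then $\Gamma$ is locally constant, $\kappa\ge4$ and $\nabla\kappa=0$. So $-\cD\kappa\ge(4-C\eps)(1+\alpha^2)$, which is a contradiction for small $\eps$.

Let $\lambda\le L$ and put $S=1+|\sigma|$. Then $S\le C(1+|\alpha|)$ and $\nabla\lambda=O(S)$. We have
\[
\nabla\kappa=(F'+O(\mu))\nabla\lambda+O(\mu)\nabla\sigma,
\]
with scalar coefficients. For small $\mu$, this and \eqref{eq:first} give $|\nabla\kappa|\le C(S+|\alpha|)$, and hence $\lambda|\nabla\kappa|\le CS$. Returning to \eqref{eq:first}, we obtain
\begin{gather*}
T\sigma=O(S),\qquad N\sigma=\alpha+O(S),\\
T\kappa=-F'\sigma+O(\mu S),\qquad N\kappa=F'N\lambda+O\big(\mu(S+|\alpha|)\big).
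\end{gather*}
By \eqref{eq:second}, $\cD\lambda=\kappa+O(\eps S)$ and $\cD\sigma=O(S(S+|\alpha|))$. Let $\mathcal E$ stand for any quantity bounded by $C\mu S(S+|\alpha|)+C\eps(1+\alpha^2)$. The chain rule and \eqref{eq:second} give
\begin{align*}
\cD\Gamma&=FF'+F''\big(\lambda^2\alpha^2+(1+\lambda F)^2\big)+\mu\chi G''\alpha^2+\mathcal E,\\
-\cD\kappa&=3\lambda F'\alpha^2+3FF'(1+\lambda F)+F^3+(F+\mu\chi G)\alpha^2+\mathcal E .
\end{align*}
If $\mu\le L^{-2}$, then $\lambda^2/L^2+\mu\chi(G''+G)\ge\mu$. Adding the two lines and using \eqref{eq:AB}, we get
\[
\cD\Gamma-\cD\kappa=\mathcal A+\big(\mathcal B+\mu\chi(G''+G)\big)\alpha^2+\mathcal E\ge S^2/L^2+\mu\alpha^2+\mathcal E .
\]
By Young's inequality, $|\mathcal E|\le\frac12\mu\alpha^2+C\mu S^2+C\eps(1+\alpha^2)$. Choosing first $\mu$ and then $\eps$ small makes $\cD\Gamma-\cD\kappa$ positive, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(ii)}

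\begin{proof}[\bf Proof of Theorem \ref{T3}(ii)]
By Lemma \ref{L:stab} we may assume that $\Om_1$ is smooth and positively curved. Let $\kappa_0=1+\sup F+\mu\sup G$, and let $\Lambda$ be the least curvature of $\partial\Om_0$. Dilate by the factor $\Lambda/\kappa_0$. Then $\partial\Om_0$ has curvature at least $\kappa_0$, and $\delta=\kappa_0^2/\Lambda^2$. If $C_0$ is large, then in the dilated domain
\[
\delta(1+|x|)\le\kappa_0^2/C_0^2+\kappa_0/C_0\le\eps .
\]

Choose concentric discs $B^1\Subset B^0\subset\Om_1$ of radii less than $1/\kappa_0$. For $s\in[0,1]$ let $\Om_i^s=(1-s)B^i+s\Om_i$. These sets form a smooth family of positively curved rings contained in $\Om_0$. Radii of curvature add under Minkowski addition, so $\partial\Om_0^s$ has curvature at least $\kappa_0$. Let $u^s$ be the potential of this ring, with $s\delta$ in place of $\delta$. Let $I$ be the set of $s$ for which $\nabla u^s\ne0$ and $\kappa>\Gamma$ on the closed ring.

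The function $u^0$ is radial about the center of the discs, so $0\in I$. By Schauder theory, $u^s$ depends continuously on $s$ in $C^2$ up to the boundary. Hence $I$ is relatively open. For $s\in I$ the level sets are simple closed curves of positive curvature, so $u^s$ is quasiconcave.

Let $s\in\overline I$. Then $u^s$ is quasiconcave. By the strong maximum principle, each point $x$ of the ring lies on the boundary of the convex set $\{u^s\ge u^s(x)\}$. So (P3) gives $\nabla u^s\ne0$ in the ring, as well as on its boundary. By continuity $\kappa\ge\Gamma$. The inequality is strict on $\partial\Om_0^s$ by the choice of $\kappa_0$, and on $\partial\Om_1^s$, where $\Gamma=0$. By Lemma \ref{L:touch} it is also strict inside. Thus $s\in I$. Therefore $I=[0,1]$, and $u=u^1$ is quasiconcave.
\end{proof}

\end{document}
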